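\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lg}{\mathcal{L}}
\begin{document}
\title{\bf Complete Noether Classification and General Solutions for the Bianchi Type-$I$ Universe in $f(R,\G)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Noether point symmetries of the vacuum Bianchi type-$I$ universe for every nonlinear analytic function $f(R,\G)$ of the Ricci scalar and the Gauss-Bonnet invariant. The three scale factors and the lapse are kept independent, and the locally rotationally symmetric case is classified as well. There are six classes of theories. Apart from $f(R)$ power laws, exactly two families have enough commuting charges for Liouville integration: pure $f(\G)$ gravity with arbitrary $f$, and an explicit family containing $R^n\G^{1-n}$ and $R+f_1\sqrt{|\G|}$. We obtain the general solution of both by quadratures. For $R^n\G^{1-n}$ with $n\neq0,1$, no solution approaches de Sitter spacetime. When $n>3/4$, an open set of anisotropic solutions instead approaches the power law $t^{2n-1}$, with relative anisotropy decaying as $t^{6-8n}$.
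\end{abstract}

{\bf Keywords:} Bianchi Type-$I$ Models; Gauss-Bonnet Gravity; Noether Symmetry; Integrability.\\
{\bf PACS:} 04.20.Jb; 04.50.Kd; 98.80.Jk.

\section{Introduction}

The accelerated expansion of the universe may be caused by a new form of energy or by a departure from general relativity. A much studied departure replaces the Einstein-Hilbert Lagrangian by a function $f(R,\G)$, where $R$ is the Ricci scalar and $\G$ is the Gauss-Bonnet invariant. Not all such functions are equally acceptable. De Felice and Tanaka \cite{dt} found a ghost in generic models on Kasner-type backgrounds. De Felice et al.\ \cite{dst} found one on static spherical backgrounds unless the Hessian determinant of $f$ vanishes.

Noether symmetries offer another way of selecting $f$, and their charges help to solve the field equations. Capozziello et al.\ \cite{cap} arrived at $f=f_0R^n\G^{1-n}$ in this way for the Friedmann-Robertson-Walker (FRW) universe. For the same geometry, Dialektopoulos and Capozziello \cite{dc} obtained models containing a free function of $\G/R^2$; see also Camci \cite{camci} and Dong \cite{dong}. Bajardi and Capozziello \cite{bc} selected power laws in $f(\G)$ cosmology, and Bahamonde et al.\ \cite{bdc} found ten forms of $f(R,\G)$ in spherical symmetry. Christodoulakis et al.\ \cite{cdt} described the symmetries of Lagrangians quadratic in the velocities when the lapse is kept as a variable, since fixing it can hide some of them. We carry their approach over to the quartic Lagrangian of $f(R,\G)$ gravity.

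Less is known for anisotropic universes. Middleton \cite{mid} studied the existence of Kasner-like solutions in higher-order theories, and Bogadi et al.\ \cite{bog} integrated locally rotationally symmetric (LRS) models of $R+f(\G)$ gravity numerically. The work closest to ours is that of Shamir and Kanwal \cite{sk}. They took the LRS Bianchi type-$I$ (BI) metric, tied its two scale factors by $B=A^m$, and found symmetries for particular cases of $f=f_0R^l+f_1\G^n$. They also proposed exponential and power law solutions for $R^2/\G$, and anticipated that $R^n\G^{1-n}$ would admit de Sitter spacetime for a suitable $n$.

Here we assume neither a form of $f$ nor a relation between the scale factors. Theorem \ref{T1} gives the full symmetry algebra for every $f$. Theorems \ref{T2} and \ref{T3} give the general solution of each Gauss-Bonnet model that these symmetries make integrable. To our knowledge, neither the classification nor these solutions have been obtained before, even in the LRS case. Theorems \ref{T4} and \ref{T5} settle the questions about $R^n\G^{1-n}$ raised in \cite{sk}. Section \textbf{2} sets up the Lagrangian, section \textbf{3} treats the symmetries and section \textbf{4} the solutions. The last section discusses the scope of the results.

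\section{Field Equations and Point-like Lagrangian}

We consider the vacuum action $\int d^4x\sqrt{-g}\,f(R,\G)$ and the metric
\begin{equation}
ds^2=N(t)^2dt^2-\sum_{i=1}^3a_i(t)^2(dX^i)^2 .
\end{equation}
Put $x_i=\ln a_i$ and $V=a_1a_2a_3$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $\dot x_i$. The LRS case is $a_1=A$, $a_2=a_3=B$. For $N=1$ we write $H_i=\dot x_i$, and with the conventions of \cite{sk},
\begin{equation}\label{RG}
R=-2(\dot e_1+e_1^2-e_2),\qquad \G=\frac8V\frac{d}{dt}(Ve_3).
\end{equation}
Define
\begin{equation}\label{leg}
\phi=f_R,\quad \psi=f_\G,\quad U=R\phi+\G\psi-f,\qquad\text{so that}\quad dU=R\,d\phi+\G\,d\psi .
\end{equation}
The Lagrange multiplier method \cite{cap,sk} replaces $f$ by $\phi R+\psi\G-U$. Integrating by parts and restoring the lapse, we obtain
\begin{gather}
\Lg=\frac KN+\frac Q{N^3}-NW,\label{L}\\
K=2V(\phi e_2+\dot\phi e_1),\qquad Q=-8V\dot\psi e_3,\qquad W=VU.\nonumber
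\end{gather}

Throughout, $f$ is real analytic and not affine on a connected open set. We work locally, near a generic point. There the Hessian of $f$ has constant rank $r\in\{1,2\}$, and each of $\phi$, $d\phi$, $d\psi$, $U$ vanishes either identically or nowhere. The pair $(\phi,\psi)$ ranges over an $r$-dimensional manifold, and by Eq.(\ref{leg}) $U$ is a function on it. The configuration variables $q^A$ are the $x_i$ and $r$ coordinates on this manifold. For $r=1$ the other combination of $R$ and $\G$ does not occur in $\Lg$ and is dropped.

Varying Eq.(\ref{L}) and then setting $N=1$ gives
\begin{gather}
K+3Q+W=0,\label{con}\\
\dot p_i=\Lg,\qquad p_i=V\big[2\phi(H_j+H_k)+2\dot\phi-8\dot\psi H_jH_k\big],\label{el}
\end{gather}
where $\{i,j,k\}=\{1,2,3\}$. The $r$ remaining equations state that $dU=R\,d\phi+\G\,d\psi$ holds with $R,\G$ given by Eq.(\ref{RG}). They identify $\phi,\psi$ with $f_R,f_\G$ evaluated on the metric. By symmetric criticality \cite{ft}, this system is equivalent to the field equations as long as the curvature stays in the domain considered.

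Setting $a_2=a_3$ in $\Lg$ loses no equation, because two of Eqs.(\ref{el}) then coincide. Setting $B=A^m$ with $m\ne1$ does lose one, since only a single combination of the equations for $A$ and $B$ survives.

\section{Noether Symmetries of $f(R,\G)$ Gravity}

Let $X=\xi\partial_t+\eta^A\partial_A+\vartheta\partial_N$, and let the coefficients and the gauge term $\Phi$ be smooth functions of $(t,q,N)$. The Noether condition $X^{[1]}\Lg+\dot\xi\Lg=\dot\Phi$ reads
\begin{equation}\label{noe}
\eta^A\frac{\partial\Lg}{\partial q^A}+\dot\eta^A\frac{\partial\Lg}{\partial\dot q^A}
-\Big(\dot\xi+\frac\vartheta N\Big)\Big(\frac KN+\frac{3Q}{N^3}+NW\Big)=\dot\Phi ,
\end{equation}
where dots are total derivatives. The reparametrizations $\xi(t)\partial_t-\dot\xi N\partial_N$ always satisfy it. We denote the algebra of symmetries modulo reparametrizations by $\mathfrak n$.

Suppose that $v^A\partial K/\partial\dot q^A$ and $v^A\partial Q/\partial\dot q^A$ vanish for all velocities. Then $v=0$. Indeed, if $\psi$ is not constant, $Q$ forces $vx_i=v\psi=0$, and for $r=2$ the form $K$ then forces $v\phi=0$. If $\psi$ is constant, $K$ is nondegenerate, as Eq.(\ref{jac}) below shows.

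We split Eq.(\ref{noe}) by degree in $\dot q$. With the preceding remark, the coefficient of $\dot N$ gives $\partial_N\xi=\partial_N\eta=\partial_N\Phi=0$. The term of highest degree, which is five if $Q\not\equiv0$ and three otherwise, gives $\xi=\xi(t)$. After subtracting a reparametrization, $\xi=0$. The odd terms carry different powers of $N$, so they give $\partial_t\eta=0$ and $\Phi=\Phi(t)$. The terms of degree two and four show that $\omega=\vartheta/N$ depends on $q$ only. The term of degree zero is $-N(\eta W+\omega W)=\dot\Phi$, so both of its sides vanish. Thus $\mathfrak n$ consists exactly of the vector fields $\eta(q)$ whose Lie derivatives satisfy
\begin{equation}\label{det}
L_\eta K=\omega K,\qquad L_\eta Q=3\omega Q,\qquad \eta W=-\omega W
\end{equation}
for some function $\omega(q)$. The conserved charge is $\eta^A\partial\Lg/\partial\dot q^A$. The \emph{shear generators} $\sum c_i\partial_{x_i}$ with $\sum c_i=0$ always belong to $\mathfrak n$. Their charges $p_i-p_j$ are the familiar anisotropy integrals (see, e.g., \cite{gal}).

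Assume that $\psi$ is not constant, and write $Y_i=\eta x_i$, $Y_\psi=\eta\psi$. In the LRS case, read $x_3=x_2$ and $Y_3=Y_2$. The second of Eqs.(\ref{det}) is $\sum_i(Y_i+\dot Y_i/\dot x_i)+\dot Y_\psi/\dot\psi=3\omega$. Ratios of distinct velocities are linearly independent, and hence
\begin{equation}\label{Qeq}
Y_i=Y_i(x_i),\qquad Y_\psi=Y_\psi(\psi),\qquad 3\omega=\sum_{i=1}^3(Y_i+Y_i')+Y_\psi' .
\end{equation}

Assume also that $\phi\not\equiv0$, and put $x_0=\ln|\phi|$, $Y_0=\eta x_0$. Then $K=2V\phi K_0$, and the first of Eqs.(\ref{det}) becomes
\begin{equation}\label{Keq}
L_\eta K_0=\varrho K_0,\qquad K_0=\sum_{0\le a<b\le3}\dot x_a\dot x_b,\qquad\varrho=\omega-\sum_{a=0}^3Y_a .
\end{equation}
We claim that $Y_0$ depends on $x_0$ alone. For $r=1$ this follows from Eq.(\ref{Qeq}); if $\phi$ is constant, then $Y_0=0$ and $\dot x_0$ is absent. For $r=2$, the terms in $\dot\psi$ and $\dot x_1^2$ give $\partial_\psi Y_0=\partial_1Y_0=0$. With three independent scale factors the same argument applies to $x_2$ and $x_3$. In the LRS case, the coefficients of $\dot x_0\dot x_1$ and $\dot x_0\dot x_2$ give $Y_1'=Y_2'$, while those of $\dot x_2^2$ and $\dot x_1\dot x_2$ give
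\[
2Y_2'+2\partial_2Y_0=\varrho=Y_1'+Y_2'+\tfrac12\partial_2Y_0 .
\]
So $\partial_2Y_0=0$, which proves the claim.

Equation (\ref{Keq}) now says that $Y_a'+Y_b'=\varrho$ for every pair present in $K_0$. The derivatives involved are therefore equal. Their common value is a constant $\delta$, because $Y_1'$ and $Y_2'$ depend on different variables. Then Eq.(\ref{Keq}) gives $\partial_1\omega=\delta$, whereas Eq.(\ref{Qeq}) gives $3\partial_1\omega=\delta$. Hence $\delta=0$, and the $Y_a$ and $\omega$ are constants. With $c=Y_1+Y_2+Y_3$ and a constant $k$, Eqs.(\ref{det}) reduce to
\begin{equation}\label{wts}
\eta\phi=(\omega-c)\phi,\qquad\eta\psi=(3\omega-c)\psi+k,\qquad\eta U=-(\omega+c)U .
\end{equation}
Substitution in $\eta U=R\,\eta\phi+\G\,\eta\psi$ yields
\[
2\omega(Rf_R+2\G f_\G)=(\omega+c)f-k\G .
\]
If $\omega=0$, then $c=k=0$ because $f$ is not affine, and $\eta$ is a shear generator. There is thus at most one further generator. It requires
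\begin{equation}\label{sc}
Rf_R+2\G f_\G=sf+b\,\G
\end{equation}
for some constants $s,b$. We call such an $f$ \emph{scale covariant}. Conversely, differentiating Eq.(\ref{sc}) shows that
\begin{equation}\label{dil}
\eta_D=\frac{2s-1}{3}\sum_i\partial_{x_i}-2R\,\partial_R-4\G\,\partial_\G
\end{equation}
satisfies Eqs.(\ref{wts}) with $\omega=1$, $c=2s-1$, $k=-2b$. It therefore acts on the configuration space and lies in $\mathfrak n$. By the method of characteristics, the solutions of Eq.(\ref{sc}) are $|\G|^{s/2}F(R/\sqrt{|\G|})$ with $F$ arbitrary, plus $b\G/(2-s)$ if $s\neq2$, or plus $\frac b2\G\ln|\G|$ if $s=2$.

\subsection{Noether Symmetries in $f(\G)$ and $f(R)$ Theories}

Two cases remain. If $\phi\equiv0$, then $f=f(\G)$ and $K=0$. Since $W\neq0$, Eqs.(\ref{det}) are equivalent to $L_\eta(W^3Q)=0$. Now
\begin{equation}\label{bm}
W^3Q=-\tfrac18\,\dot y_0\dot y_1\dot y_2\dot y_3,\qquad y_0=\int U^3d\psi,\quad y_i=a_i^4 .
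\end{equation}
For every $f$ this is the flat Berwald-Mo\'or quartic metric, which Ivashchuk \cite{iva} met in a different setting, that of higher-dimensional Gauss-Bonnet cosmology. As in Eq.(\ref{Qeq}), each $\eta y_a$ depends on $y_a$ alone, and the four derivatives add up to zero. Hence
\begin{equation}\label{bmsym}
\eta y_a=d_a+\lambda_ay_a,\qquad \lambda_0+\lambda_1+\lambda_2+\lambda_3=0 .
\end{equation}
There are seven free constants, or five in the LRS case.

If $\psi$ is constant, then $f=F(R)+b\G$ and $Q=0$. Equations (\ref{det}) say that $\eta$ is a Killing vector of $WK$, as in \cite{cdt}. The calculation is standard (compare \cite{pal} for scalar fields at fixed lapse), and we include it for completeness. Put $\chi=\frac12\ln|\phi|$ and $\Omega=\frac13\ln V+\chi$. Let ${\bf w}$ be linear anisotropy coordinates with $6|{\bf w}|^2=\sum_i(x_i-\frac13\ln V)^2$; there are two of them, or one in the LRS case. Then
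\begin{equation}\label{jac}
K=6V\phi\,(\dot\Omega^2-\dot\chi^2-|\dot{\bf w}|^2),\qquad WV\phi=\pm e^{6\Omega}U/\phi^2 .
\end{equation}
So $\eta$ is a conformal Killing vector of a flat metric of dimension at least three. By Liouville's theorem,
\[
\eta=\eta_0+\Lambda y+\lambda y+2(v\cdot y)y-(y\cdot y)v,\qquad y=(\Omega,\chi,{\bf w}),
\]
with constant $\eta_0,\lambda,v$ and a Lorentz generator $\Lambda$. It is a Killing vector of $WK$ exactly when
\[
6\eta^\Omega+h\eta^\chi+2\lambda+4v\cdot y=0,\qquad h(\chi)=\frac{d}{d\chi}\ln\frac{|U|}{\phi^2}=\frac{2R\phi}U-4 .
\]
The terms quadratic in $(\Omega,{\bf w})$ give $v^\Omega=v^{\bf w}=hv^\chi=0$. If $h\equiv0$, the term in $\Omega\chi$ gives $v^\chi=0$. Thus $v=0$ in all cases, and
\[
\eta^\Omega=c_1+\lambda\Omega+\lambda'\chi+{\bf m}\cdot{\bf w},\qquad
\eta^\chi=c_2+\lambda\chi+\lambda'\Omega+{\bf m}'\cdot{\bf w}.
\]
The remaining conditions are
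\[
6\lambda+h\lambda'=0,\qquad6{\bf m}+h{\bf m}'=0,\qquad6(c_1+\lambda'\chi)+h(c_2+\lambda\chi)+2\lambda=0 .
\]
If $h$ is not constant, all these coefficients vanish and only the Euclidean motions of ${\bf w}$ survive. The function $h$ is constant exactly when $F=f_0|R|^l$, and then $h=2(2-l)/(l-1)$. In that case $c_2$ and ${\bf m}'$ are free as well. A nonzero pair $(\lambda,\lambda')$ must also satisfy $6\lambda'+h\lambda=0$. This gives one more generator precisely for $h=\pm6$, that is, for $l=\frac54$ and $l=\frac12$.

\subsection{Classification and Integrable Models}

The cases above are exhaustive, and we have proved the following.

\begin{theorem}\label{T1}
For every non-affine analytic $f(R,\G)$, the Noether point symmetries of the vacuum BI Lagrangian (\ref{L}), modulo time reparametrizations, form an algebra of the following dimension.
\begin{center}\rm\small
\begin{tabular}{clcc}
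\hline
Class & Model & BI & LRS BI\\\hline
I & $f_\G$ not constant, $f_R\not\equiv0$, not scale covariant & 2 & 1\\
II & $f_\G$ not constant, $f_R\not\equiv0$, scale covariant & 3 & 2\\
III & $f=f(\G)$, arbitrary & 7 & 5\\
IV & $f=F(R)+b\G$, $F$ not a power law & 3 & 1\\
V & $f=f_0|R|^l+b\G$, $l\neq\frac12,\frac54$ & 6 & 3\\
VI & $f=f_0|R|^l+b\G$, $l=\frac12,\frac54$ & 7 & 4\\\hline
\end{tabular}
\end{center}
Class I has only the shear generators, class II has (\ref{dil}) in addition, and the generators of class III are (\ref{bmsym}).
\end{theorem}

For example, take the model $f_0R^l+f_1\G^n$ of \cite{sk} with $f_0f_1l\neq0$ and $n\neq0,1$. It has a symmetry beyond the shear generators if and only if $l=2n$. The same relation of exponents appears for FRW in \cite{dong}.

We can also list what the usual gauge $N=1$ detects in classes I--III. Put $N=1$ and $\vartheta=0$ in Eq.(\ref{noe}). Degree five gives $\xi=\xi(t)$, and degree three makes $Y_i,Y_\psi$ independent of $t$. Degrees two and four give the first two of Eqs.(\ref{det}) with $\omega=\dot\xi$, which is constant by Eq.(\ref{Qeq}). In classes I and II these two equations imply, as before, that the $Y_i$ are constant and $\eta\phi=(\omega-c)\phi$. In class III, Eq.(\ref{Qeq}) gives $Y_i=c_i+c_i'/a_i$. In each case $\partial_t\eta=0$, so $\Phi=\Phi(t)$ and $\eta W+\omega W=-\dot\Phi$. The left side is a polynomial in the $a_i$ with no constant term. Hence both sides vanish, $c_i'=0$, and we are back at Eqs.(\ref{wts}). The Noether gauge symmetries at $N=1$ are therefore spanned by $\partial_t$, the shear generators and, for scale covariant $f$, the field $t\partial_t+\eta_D$. For general $f(\G)$ this gauge misses all four translations $\partial/\partial y_a$.

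With $d$ configuration variables, Liouville integration needs $d-1$ commuting charges besides the constraint. Here $d=3+r$, or $2+r$ in the LRS case. The three-dimensional algebra of class IV is not abelian, while classes III, V and VI contain enough translations. Thus \emph{$\mathfrak n$ has an abelian subalgebra of dimension $d-1$ exactly in classes III, V, VI and in class II with $r=1$.} All these models satisfy the Hessian condition of \cite{dst}.

The last family can be written down. Put $n=2-s$ and $\nu=n-1$. Equations (\ref{wts}) become $\eta_D\phi=2\nu\phi$, $\eta_D\psi=2n\psi-2b$ and $\eta_DU=2(\nu-1)U$. The field $\eta_D$ cannot vanish identically on the curve $(\phi,\psi)$, as that would need $\nu=n=0$. Near a generic point we may thus choose a coordinate $z>0$ with $\eta_Dz=2z$. Then
\begin{equation}\label{fam}
\phi=\alpha z^\nu,\qquad\frac{d\psi}{dz}=\beta z^\nu,\qquad U=\gamma z^{\nu-1},\qquad f=\phi R+\psi\G-U,
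\end{equation}
with constants $\alpha\beta\neq0$ and $\gamma$. By Eq.(\ref{leg}), $z(R,\G)$ is a root of
\begin{equation}\label{root}
\beta\G z^2+\nu\alpha Rz-(\nu-1)\gamma=0,
\end{equation}
which requires $(\nu,\gamma)\neq(0,0)$. Conversely, a simple positive root defines a model with $f_R=\phi$ and $f_\G=\psi$, and Eq.(\ref{sc}) holds with the constant $b=n\psi-\beta z^n$. Up to the topological term, $\gamma=0$ gives $f_0R^n\G^{1-n}$, or $f_0\G\ln|R/\G|$ when $n=0$. The choice $n=1$ gives $\alpha R+f_1\sqrt{|\G|}$, and $n=2$ gives $f_0R^2/\G-\gamma$.

\section{Exact Cosmological Solutions}

Classes V and VI are conformally equivalent to a scalar field with an exponential or constant potential, and we do not pursue them. We integrate the two Gauss-Bonnet families, taking $N=1$.

\subsection{General solution for arbitrary $f(\G)$}

Let $f''\neq0$, and consider a time interval on which $U=\G f'-f\neq0$. The constraint gives $W=-3Q$, so $\Lg=4Q\neq0$. With $p_\psi=\partial\Lg/\partial\dot\psi$ we have $p_iH_i=p_\psi\dot\psi=Q$. The evolution equations become
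\[
\dot p_i=4H_ip_i,\qquad\dot p_\psi=-V\frac{dU}{d\psi}=3\frac{\dot U}Up_\psi .
\]
So $p_i/a_i^4$ and $p_\psi/U^3$ are constant. These are the charges of the four translations. By Eq.(\ref{el}) we may also write $p_i=\tau-\tau_i$, with $\dot\tau=\Lg$ and constants $\tau_i$. Setting $p_\psi=U^3/(4C)$, we get
\begin{equation}\label{HG}
H_i=\frac{\dot\tau}{4(\tau-\tau_i)},\qquad U^3\dot\psi=C\dot\tau .
\end{equation}
The constraint $24\dot\psi e_3=U$ then reads $3C\dot\tau^4=8U^4\prod_i(\tau-\tau_i)$.

Conversely, assume Eqs.(\ref{HG}) and this constraint. Then $V^4\propto\prod_i(\tau-\tau_i)$, so $\Lg=-\frac43VU=c\dot\tau$ for a constant $c$. It follows that $p_i=c(\tau-\tau_i)$ and $p_\psi=cU^3/(4C)$, and these satisfy the evolution equations.

If instead $U$ vanishes on an interval, $\G$ is constant there. Then $\Lg=p_i=0$ and the equations hold identically. This gives the following result.

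\begin{theorem}\label{T2}
In pure $f(\G)$ gravity with $f''\neq0$, the vacuum BI solutions with $U\neq0$ are, up to rescaling the $X^i$, exactly
\begin{gather*}
ds^2=\bigg[\frac{3C}{8(\tau-\tau_1)(\tau-\tau_2)(\tau-\tau_3)}\bigg]^{1/2}\frac{d\tau^2}{U(\G)^2}-\sum_{i=1}^3|\tau-\tau_i|^{1/2}(dX^i)^2,\\
\int(\G f'-f)^3f''\,d\G=C\tau+C_0,
\end{gather*}
on intervals where the bracket is positive. The solutions with $U\equiv0$ are all BI metrics whose Gauss-Bonnet invariant is a constant zero of $\G f'-f$.
\end{theorem}

The function $f$ enters only through the lapse, and $H_i/H_j-1=(\tau_i-\tau_j)/(\tau-\tau_i)$ exactly. Every solution with $U\neq0$ that expands without bound therefore isotropizes, with $H_i/H_j-1=O(V^{-4/3})$ for any $f$.

\subsection{General solution for the scale covariant family}

Consider the models (\ref{fam}). Where $\dot z\neq0$, define
\begin{equation}\label{var}
\mu=\frac{\alpha}{4\beta\dot z},\quad u_i=\frac{H_i}\mu,\quad\Theta=\frac{\dot z}{\mu z},\quad M=2V\phi\mu,\quad\kappa=\frac{2\beta\gamma}{\alpha^2}.
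\end{equation}
These definitions imply
\begin{equation}\label{aux}
\mu^2=\frac{\alpha}{4\beta z\Theta},\qquad\dot z^2=\frac{\alpha\Theta z}{4\beta},\qquad M^2\Theta=\frac{\alpha^3}\beta V^2z^{2\nu-1}.
\end{equation}
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in the $u_i$, and put $Z=\sigma_2+\nu\Theta\sigma_1$. Then $K=\mu MZ$, $Q=-\mu M\sigma_3$ and $W=\mu M\kappa\Theta$. The momenta conjugate to $x_i$ and $\ln z$ are
\begin{equation}\label{mom}
p_i=M\big[1+\nu\Theta-(u_j-1)(u_k-1)\big],\qquad p_0=M\Big(\nu\sigma_1-\frac{\sigma_3}\Theta\Big).
\end{equation}
Put $p=\frac13(p_1+p_2+p_3)$. The constraint and the Noether conservation laws read
\begin{equation}\label{Gam}
Z=3\sigma_3-\kappa\Theta,\qquad p_i-p=J_i,\qquad(1-2\nu)p+2p_0=D,
\end{equation}
with constants $D$ and $J_i$, where $J_1+J_2+J_3=0$. These are four algebraic equations in the five variables $(u_1,u_2,u_3,\Theta,M)$. We call their solution set $\Gamma$. On it,
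\[
\Lg=\mu\ell,\qquad\ell=2M(\sigma_3-\kappa\Theta).
\]
Where $\Lg\neq0$, the equation $\dot p=\Lg$ gives $\mu\,dt=dp/\ell$. Therefore
\begin{equation}\label{quad}
\ln a_i=\int\frac{u_i\,dp}\ell,\qquad\ln z=\int\frac{\Theta\,dp}\ell,\qquad t=\pm\int\sqrt{\frac{4\beta z\Theta}\alpha}\,\frac{dp}\ell .
\end{equation}

For the converse we need one identity. From Eqs.(\ref{mom}),
\begin{align*}
\textstyle\sum_iu_ip_i+\Theta p_0&=M(2Z-4\sigma_3),\\
\textstyle\sum_ip_i\,du_i+p_0\,d\Theta&=M(dZ-d\sigma_3-\sigma_3\,d\Theta/\Theta).
\end{align*}
Subtract the second line from the differential of the first, and insert $Z=3\sigma_3-\kappa\Theta$. The result is $\sum_iu_i\,dp_i+\Theta\,dp_0=\frac12\ell\,d\ln|M^2\Theta|$. Along $\Gamma$ we have $dp_i=dp$ and $dp_0=(\nu-\frac12)dp$, so
\begin{equation}\label{id}
\ell\,d\ln|M^2\Theta|=\big[2\sigma_1+(2\nu-1)\Theta\big]dp .
\end{equation}

Call a smooth arc of $\Gamma$ \emph{admissible} if it is parametrized by $p$ and has $\ell\neq0$ and $\alpha\beta\Theta>0$. Given such an arc, define $a_i$, $z$ and $t$ by Eqs.(\ref{quad}). The variables $u_i,\Theta$ computed from these functions by Eqs.(\ref{var}) agree with those of the arc. By Eqs.(\ref{aux}) and (\ref{quad}), the function $2V\phi\mu$ obeys Eq.(\ref{id}) in place of $M$. It is therefore $cM$ for a constant $c$. So the constraint holds, the actual momenta are $cp_i$, and the Lagrangian is $c\mu\ell=c\dot p_i$. This is Eq.(\ref{el}). Finally, the time derivative of $K+3Q+W$ is the sum of the Euler-Lagrange expressions multiplied by the velocities. Since $\dot z\neq0$, the equation for $z$ holds too.

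\begin{theorem}\label{T3}
For the models (\ref{fam}), the solutions of the vacuum BI equations with $\dot z\Lg\neq0$ are exactly the quadratures (\ref{quad}) along the admissible arcs of (\ref{Gam}).
\end{theorem}

In the generic case of distinct $J_i$, the set $\Gamma$ has an explicit plane model. Put
\[
\Pi(y)=\prod_i(y-J_i),\quad P=M(1+\nu\Theta)-p,\quad\lambda=M\prod_i(u_i-1),\quad S=P+\lambda .
\]
Equations (\ref{mom}) give $M(u_j-1)(u_k-1)=P-J_i$. No $u_i$ equals $1$, since two of the $J_i$ would then coincide. Hence
\begin{equation}\label{par}
u_i=\frac{S-J_i}{P-J_i},\qquad M=\frac{\Pi(P)}{\lambda^2},\qquad\sigma_3=\frac{\Pi(S)}{\Pi(P)} .
\end{equation}
It follows that $3\sigma_3-\sigma_2=Y/\Pi(P)$ and $\nu\sigma_1+\kappa=T/\Pi(P)$, where
\[
Y=\lambda\Pi'(S),\qquad T=(3\nu+\kappa)\Pi(P)+\nu\lambda\Pi'(P).
\]
The constraint becomes $\Theta T=Y$. The last of Eqs.(\ref{Gam}), multiplied by $\lambda^2\Theta T^2$, becomes
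\begin{multline}\label{curve}
\nu(1-2\nu)\Pi(P)Y^2-2\Pi(S)T^2\\
+\big[(1-2\nu-2\kappa)\Pi(P)+2T-\big(D+(1-2\nu)P\big)\lambda^2\big]YT=0 .
\end{multline}
If $S$ is a zero of $\Pi'$, then $\Pi(S)\neq0$ and $T$ is a nonzero polynomial in $P$. (Evaluate it at $P=J_1$ if $\nu\neq0$; otherwise $\kappa\neq0$.) So Eq.(\ref{curve}) is a nontrivial equation of degree at most nine in $(P,S)$, and $T=Y=0$ holds at only finitely many points with $\lambda\neq0$. Elsewhere $u_i$, $M$ and $\Theta=Y/T$ are rational in $(P,S)$. Thus $\ln a_i$ and $\ln z$ are Abelian integrals on the plane curve (\ref{curve}).

\subsection{Exponential law solutions}

We now specialize to the model of \cite{cap,sk},
\begin{equation}\label{model}
f=f_0|R|^n|\G|^{1-n},\qquad n\neq0,1,
\end{equation}
and call a solution \emph{regular} if $R\G\neq0$ along it. Here $z=|R/\G|$, $\gamma=\kappa=0$, $\alpha=nf_0\,{\rm sgn}R$ and $\beta=n(1-n)f_0\,{\rm sgn}\,\G$. Both signs of $\alpha\beta$ occur, according to the quadrant of the $(R,\G)$ plane, and opposite quadrants give the same equations. By Eq.(\ref{root}), any solution from Theorem \ref{T3} with $\G\neq0$ is a regular solution of (\ref{model}).

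On a regular solution, $e_3$ cannot vanish on an interval because $\G\neq0$. Nor can $\dot z$, since Eqs.(\ref{con}) and (\ref{el}) would give $e_2=0$ and $\dot e_1+e_1^2=0$, and so $R=0$. As $\Lg=-2Q$, Theorem \ref{T3} describes every regular solution on an open dense set of times.

Suppose that $H_i\to h_i$ and $\dot H_i\to0$ as $t\to\infty$, with $e_1e_3\neq0$ in the limit. By Eq.(\ref{RG}), $R$, $\G$ and $z$ have finite nonzero limits. The constraint is
\begin{equation}\label{con2}
ze_2+\dot z\,(\nu e_1-12\beta ze_3/\alpha)=0 .
\end{equation}
Since $z$ converges, $\dot z\to0$ along some sequence of times, and so $e_2\to0$. This already excludes de Sitter spacetime. For an anisotropic limit, Eq.(\ref{root}) shows that the bracket in Eq.(\ref{con2}) tends to $-2\nu e_1\neq0$. Hence $\dot z\to0$, $\Lg/V\to0$ and $p/V\to\frac43\phi e_1\neq0$. But then
\[
\frac d{dt}\ln\Big|\frac pV\Big|=\frac\Lg p-e_1
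\]
has a nonzero limit, which is a contradiction.

\begin{theorem}\label{T4}
The model (\ref{model}) has no regular vacuum BI solution with $H_i\to h_i$, $\dot H_i\to0$ and $h_1h_2h_3(h_1+h_2+h_3)\neq0$. In particular, no solution equals or approaches de Sitter spacetime in this sense.
\end{theorem}

The absence of exact de Sitter solutions also follows from the condition given in \cite{bd}. Our argument for the de Sitter limit uses only the constraint, so it still applies with matter whose density tends to zero. The $\Lambda CDM$ behavior anticipated in \cite{sk} is therefore impossible for every $n\neq0,1$.

The two exponential metrics given in \cite{sk} for $n=2$ were obtained from the constraint alone. The one with $m=-2$ is excluded by Theorem \ref{T4}. The one with $m=0$ has $\G=0\neq R$, where $f$ is singular. Similarly, the exponential solution proposed in \cite{cap} needs a time-dependent $R/\G$, which de Sitter spacetime does not have. De Sitter spacetime does occur in the larger family (\ref{fam}). For $f=f_0(R^2/\G-6)$ it has $\phi=-f_0/H^2$ and $U=6f_0$, which solve Eqs.(\ref{con}) and (\ref{el}) for every $H\neq0$.

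\subsection{Power law solutions}

Let $a_i\propto t^{k_i}$ be a regular solution of (\ref{model}). Then $z\propto t^2$, the variables $u_i,\Theta$ are constant, and $k_i=2u_i/\Theta$. Since $\dot p\neq0$, $M$ is not constant, so all the charges vanish. By Eq.(\ref{mom}),
\begin{equation}\label{diff}
p_i-p_j=M(u_k-1)(u_i-u_j).
\end{equation}
Hence either the $u_i$ are all equal or two of them equal $1$.

If $u_i=u$, the constraint gives $\nu\Theta=u(u-1)$, and
\begin{equation}\label{iso}
p=Mu,\qquad\frac DM=\frac{u\,[(2n-1)u-(4n-3)]}{u-1}.
\end{equation}
As $u\neq0$, we need $n\neq\frac12,\frac34$ and $u=u_*=(4n-3)/(2n-1)$. This is the known solution $k_i=2n-1$ \cite{cap,bd}.

If $(u_1,u_2,u_3)=(1/m,1,1)$, the constraint gives $(1+2m)\nu\Theta=1-m$, so $m\neq1,-\frac12$. Then $p/M=(2+m)/(1+2m)$ and $p_0/M=-\nu(1+2m)/(1-m)$. The condition $D=0$ and the exponents become
\begin{equation}\label{ani}
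6n-5=\frac3{1+m+m^2},\qquad k_2=k_3=mk_1=\frac{(2+m)(1+2m)}{3(1+m+m^2)} .
\end{equation}
Here $m=-2$ is excluded because it gives $n=1$.

Conversely, in both cases the half-line on which only $M$ varies is an admissible arc, for the appropriate sign of $\alpha\beta$. The resulting solution has $\G=8k_1k_2k_3(\sum k_i-3)t^{-4}$. This is nonzero, since in the anisotropic case
\[
\sum_ik_i-3=\frac{(1-m)(5m^2+2m+2)}{3m(1+m+m^2)} .
\]

Next consider any regular LRS solution with $B\propto A^m$ and $m\neq1$. Then $m\neq0$ and $(u_1,u_2,u_3)=(u,mu,mu)$ with $u\neq0$, so
\[
(p_1-p_2)/M=(1-m)u(mu-1).
\]
If $m=-\frac12$, the constraint gives $u=-1$. Conservation of $p_1-p_2$ then fixes $M$, and conservation of $D$ fixes $\Theta$. If $m\neq-\frac12$, the constraint gives
\[
\nu\Theta=\frac{mu(3mu-m-2)}{1+2m},\qquad\frac{p_0}M=\nu(1+2m)\Big(u-\frac{mu^2}{3mu-m-2}\Big),
\]
and $p/M$ is a polynomial in $u$. Were $u$ not constant, the rational function $D/M$ would be a constant multiple of $u(mu-1)$. But $D/M$ has a pole unless $m=-2$. For $m=-2$ it equals $-2u[1+2(1-2\nu)u]$, which is such a multiple only if $\nu=0$. So $u$ and $\Theta$ are constant in all cases. By Eq.(\ref{aux}), $z\propto(t-t_0)^2$ and the solution is a power law.

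Finally we examine the solutions near the isotropic power law for $n>\frac34$. Near ${\bf u}_*=(u_*,u_*,u_*)$ the constraint determines $\Theta$ as a function of ${\bf u}=(u_1,u_2,u_3)$. Thus
\[
I({\bf u})=(p_1-p_2,\;p_2-p_3,\;D)/M
\]
depends on ${\bf u}$ alone, and $I({\bf u}_*)=0$. By Eq.(\ref{diff}), its first two components have differentials $(u_*-1)(du_1-du_2)$ and $(u_*-1)(du_2-du_3)$ at ${\bf u}_*$. By Eq.(\ref{iso}), the third has a simple zero along the diagonal. So $I$ maps a neighborhood of ${\bf u}_*$ diffeomorphically onto a small ball about the origin.

Take data in this neighborhood with $\dot z>0$ and $M=M_0$, and let ${\bf C}=M_0I({\bf u})$. The conservation laws confine the solution to the arc ${\bf u}=I^{-1}({\bf C}/M)$, which stays in the neighborhood for all $M/M_0\geq1$. On it, ${\bf u}-{\bf u}_*$, $M\,d{\bf u}/dM$ and $dp/dM-u_*$ are $O(|{\bf C}/M|)$. If the ball is small, the arc is admissible and $\G/\mu^4$ stays near its nonzero power law value. Equations (\ref{quad}) give
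\[
\frac{d\ln z}{d\ln|M|}=\frac{\Theta}{2\sigma_3}\frac{dp}{dM}=\frac1{4n-3}+O(|{\bf C}/M|).
\]
Hence $|M|$ increases with $z$, and $|M|/z^{4n-3}$ has a finite positive limit. By Eq.(\ref{aux}), $t\to\infty$ along the arc and $z/t^2$ has a finite positive limit. So $|M|$ grows like $t^{8n-6}$ and $tH_i\to2n-1$. Equation (\ref{diff}) gives $H_i/H_j-1=(J_i-J_j)/[Mu_j(u_k-1)]$. We collect these results.

\begin{theorem}\label{T5}
For the model (\ref{model}) in vacuum:
\begin{enumerate}
\item The regular BI power laws are $a_i\propto t^{2n-1}$, for $n\neq\frac12,\frac34$, and, up to permuting the axes, the solutions (\ref{ani}) with $m\neq-2,-\frac12,0,1$. Anisotropic ones exist exactly for $\frac56<n<\frac32$.
\item Up to translation and reversal of time, the solutions (\ref{ani}) are the only regular LRS solutions with $B\propto A^m$ and $m\neq1$.
\item Let $n>\frac34$. All data that satisfy the constraint, with $\dot z>0$ and ${\bf u}$ close enough to ${\bf u}_*$, give a regular solution for all later times. It obeys $tH_i\to2n-1$ and $H_i/H_j-1=O(t^{6-8n})$, and this rate is exact when $J_i\neq J_j$.
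\end{enumerate}
\end{theorem}

For $n=2$, the case solved in \cite{sk}, the relation $B=A^m$ thus allows no regular anisotropic solution. The Kasner metric found there is a solution, but it has $R=0$. Every metric with $R=0\neq\G$ solves that model, because $f$, $f_R$ and $f_\G$ all vanish on it.

\section{Final Remarks}

We have classified the Noether point symmetries of the vacuum BI and LRS BI universes for arbitrary nonlinear analytic $f(R,\G)$. When both invariants contribute to the dynamics, the only possible symmetry beyond the shear generators is a dilatation, and it exists exactly when Eq.(\ref{sc}) holds. Pure $f(\G)$ gravity has a seven-dimensional algebra for every $f$. Its general solution is given by Theorem \ref{T2}, and that of the other integrable Gauss-Bonnet family by Theorem \ref{T3}. For $R^n\G^{1-n}$ with $n>1$, an open set of anisotropic universes isotropizes and accelerates forever, following a power law and never a de Sitter law.

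The results have some limits. The classification concerns point symmetries of diagonal metrics in vacuum, and it does not exclude integrals nonlinear in the momenta for the remaining models. For $\gamma\neq0$, Theorem \ref{T3} leaves out the special solutions on which $\dot z$ or $\Lg$ vanishes identically. The stability in Theorem \ref{T5} holds within the BI class, and we have not examined inhomogeneous perturbations.

\end{document}
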